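\documentclass{revtex4}
\usepackage{amsmath}

\def\tb{\tilde b}
\def\tst{\tilde t}
\def\tg{\tilde g}
\def\tz{\widetilde\chi^0}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{Establishing the SO(10) $D$-term at the LHC, and what is left for the LC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two leading order inequalities among sparticle masses, valid for any
trilinear coupling and any top and bottom Yukawa couplings. The first lets
three LHC mass differences exclude mSUGRA without a scan. The second gives a
lower bound on the $SO(10)$ $D$-term from the lightest sbottom and a limit on
the lightest stop, with no input from sleptons or from a linear collider.
\end{abstract}
\maketitle

A supersymmetric signal at the LHC would first yield mass differences, to be
compared with models of SUSY breaking. Baer, Bal\'azs and
Mizukoshi~\cite{bbm} made this comparison for one point of a Yukawa unified
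$SO(10)$ model~\cite{bf}, in which a $D$-term $M_D$ splits the scalar masses.
None of their $1.6\times10^5$ mSUGRA models fitted three of its mass
differences. They concluded that the LHC could reject mSUGRA, but that
identifying the $SO(10)$ model would call for absolute masses from a linear
collider (LC).

Two kinds of tools exist for this problem. Fits and
scans~\cite{fits,ramage,bks} rest on numerical sampling. They associate a
light sbottom with a $D$-term, and Ref.~\cite{grs} explains qualitatively why
universal sfermion masses do not produce one. Sum rules and renormalization
group (RG) invariants~\cite{mr,dterm,cdsw} hold for all parameter values.
However, those which determine $M_D$ need sleptons, flavor resolved first
generation squarks, or all three soft masses of the third generation squarks.

In this note we obtain tests which need no sampling and involve only the
lightest states. Define
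\begin{equation}
x=m_b|A_b-\mu\tan\beta|,\qquad T=m_{\tst_1}^2-m_{\tb_1}^2-m_t^2 .
\end{equation}
Under the assumptions listed below, every mSUGRA model satisfies
\begin{equation}
m_{\tb_1}^2\ \ge\ \tfrac13m_0^2+0.64\,m_{\tg}^2-\tfrac23\mu^2-x .
\label{eq:A}
\end{equation}
Every $SO(10)$ model with $T>0$ and $\Phi>0$ satisfies
\begin{equation}
19\,M_D^2\ \ge\ \Phi\equiv3\left(T-\frac{x^2}{T}\right)-0.23\,m_{\tg}^2 .
\label{eq:B}
\end{equation}
Equation~(\ref{eq:B}) can exclude the whole region $M_D^2\le0$, whatever the
Higgs soft mass $m_{10}$. For the point of Ref.~\cite{bbm} it gives
$M_D>93$~GeV from LHC information alone. The main new ingredient is a lower
bound on the tau Yukawa contribution to the scalar masses, uniform in $A_0$.
It is this bound which removes the sleptons from the sum rules.

At $M_G=2\times10^{16}$~GeV the gauge couplings equal $g^2=0.517$, the gaugino
masses equal $m\equiv m_{1/2}>0$, the trilinear couplings equal $A_0$, and
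\begin{equation}
m_Q^2=m_U^2=m_E^2=m_{16}^2+M_D^2,\qquad
m_D^2=m_L^2=m_{16}^2-3M_D^2,\qquad
m_{H_{u,d}}^2=m_{10}^2\mp2M_D^2 .
\end{equation}
The mSUGRA model is the case $M_D=0$, $m_{10}=m_{16}=m_0$. We assume the
following.
\begin{enumerate}
\item[(i)] The parameters are real, and run by the one-loop MSSM equations
with third generation Yukawa couplings down to a scale $\Lambda$. There we use
tree level masses and minimization conditions, with $\tan\beta>1$ and
$m_A^2\ge0$.
\item[(ii)] $P_0\equiv2m_{16}^2+m_{10}^2\ge0$.
\item[(iii)] $y_\tau^2\le\bar y^2\le1/2$ between $\Lambda$ and $M_G$. For
comparison, $y_\tau\simeq0.5$ at the weak scale for $\tan\beta=50$, and the
unified Yukawa coupling is about $0.56$~\cite{bks}.
\end{enumerate}
No condition is placed on $A_0$, $y_t$ or $y_b$. We write
\begin{equation}
s=\frac{\ln(M_G/\Lambda)}{8\pi^2},\qquad w=g^2s,\qquad
z_a=\frac1{1+b_aw},\qquad b_a=\left(\tfrac{33}5,1,-3\right),
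\end{equation}
so that $M_a=z_am$. Numerical coefficients refer to $w=0.205$, or
$\Lambda\simeq0.5$~TeV. There $s<0.4$ and $z_a=(0.425,\,0.830,\,2.597)$.

\subsubsection{Mass differences at the LHC}

We take the three measurements of Ref.~\cite{bbm}, with the errors assumed
there:
\begin{equation}
\delta_1=m_{\tz_2}-m_{\tz_1}=46.1\pm0.5,\quad
\delta_2=m_{\tb_1}-m_{\tz_1}=154.2\pm10,\quad
\delta_3=m_{\tg}-m_{\tz_1}=563.7\pm20 ,
\label{eq:data}
\end{equation}
all in GeV. LHC searches have since excluded this spectrum. We keep it for
comparison, and none of the inequalities depends on it.

The mass $\chi\equiv m_{\tz_1}$ is not measured, but it is bounded. It cannot
exceed the length of the vector obtained by applying the neutralino mass
matrix to the photino. With $s_W^2=0.231$,
\begin{equation}
0\le\chi\le(c_W^2M_1^2+s_W^2M_2^2)^{1/2}\le0.211\,m_{\tg}.
\label{eq:chi}
\end{equation}

The dilepton edge bounds $\mu$. Let
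$\kappa=(M_2-M_1)\sin2\theta_W\ge0.131\,m_{\tg}$. If $\delta_1<\kappa$, then
\begin{equation}
|\mu|\le\max\left\{m_{\tz_2}+\frac{m_Z\,\delta_1}{\sqrt{\kappa^2-\delta_1^2}},
\ \frac{m_Z^2}{M_1}\right\}.
\label{eq:mu}
\end{equation}
To prove this we may suppose $|\mu|>m_{\tz_2}$, so that the two lightest
eigenvalues lie in $(-|\mu|,|\mu|)$. Eliminating the higgsinos shows that
eigenvalues $\lambda$ in this interval are simple and satisfy
$R(\lambda)=\epsilon(\lambda)$, where
\begin{align}
R(\lambda)&=\frac{(M_1-\lambda)(M_2-\lambda)}{M_\gamma-\lambda}
=M_\gamma-\lambda+(M_2-M_1)\cos2\theta_W
+\frac{\kappa^2}{4(\lambda-M_\gamma)},\\
\epsilon(\lambda)&=m_Z^2\left(\frac{\eta}{|\mu|-\lambda}
-\frac{1-\eta}{|\mu|+\lambda}\right).
\end{align}
Here $M_\gamma=c_W^2M_1+s_W^2M_2$, and $\eta\in[0,1]$ depends only on $\beta$
and the sign of $\mu$. The function $R-\epsilon$ decreases strictly on each
side of $M_\gamma$, so the two roots obey $\lambda_-<M_\gamma<\lambda_+$.

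If $\lambda_-<0$, then $M_1\le R(0)<\epsilon(0)\le m_Z^2/|\mu|$, which is the
second case of Eq.~(\ref{eq:mu}). Otherwise $\lambda_+=m_{\tz_2}$ and
$\lambda_+-\lambda_-=\delta_1$. Using $1/u+1/v\ge4/(u+v)$ for $u,v>0$, we find
\begin{equation}
\frac{\kappa^2}{\delta_1}-\delta_1\le R(\lambda_+)-R(\lambda_-)
=\epsilon(\lambda_+)-\epsilon(\lambda_-)
\le\frac{m_Z^2\,\delta_1}{(|\mu|-m_{\tz_2})^2},
\end{equation}
which is the first case.

For the central values in Eq.~(\ref{eq:data}), these bounds give
$\chi\le151$~GeV and $|\mu|\le\chi+120$~GeV. In the numerical examples, and
only there, we also take $m_t=175$~GeV and
\begin{equation}
x\le(175\ {\rm GeV})\,|\mu|+2\times10^4\ {\rm GeV}^2 .
\label{eq:x}
\end{equation}
This covers $m_b\le3.5$~GeV, $\tan\beta\le50$ and $|A_b|\le5.7$~TeV.

\subsubsection{Evolution of the scalar masses}

Let $P_t=m_Q^2+m_U^2+m_{H_u}^2$, $P_b=m_Q^2+m_D^2+m_{H_d}^2$ and
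$P_\tau=m_L^2+m_E^2+m_{H_d}^2$, for the third generation. Define
\begin{equation}
K_i=\int_0^sy_i^2A_i\,ds',\qquad I_i=\int_0^sy_i^2(P_i+A_i^2)\,ds' .
\end{equation}
The one-loop equations~\cite{primer} integrate to
\begin{equation}
m_\phi^2=m_\phi^2(M_G)+G_\phi m^2+\sigma Y_\phi M_D^2-N_\phi ,\qquad
G_\phi=2\sum_aC_a(\phi)\,wz_a(1+z_a),\qquad
\sigma=\tfrac4{11}(1-z_1).
\label{eq:soft}
\end{equation}
The $C_a$ are the quadratic Casimirs. For $\phi=Q,U,D,L,E,H_u,H_d$, the
hypercharges and Yukawa terms are
\begin{align}
Y_\phi&=\tfrac16,\ -\tfrac23,\ \tfrac13,\ -\tfrac12,\ 1,\ \tfrac12,\ -\tfrac12,
\nonumber\\
N_\phi&=I_t+I_b,\ \ 2I_t,\ \ 2I_b,\ \ I_\tau,\ \ 2I_\tau,\ \ 3I_t,\ \
3I_b+I_\tau .
\end{align}
The $D$-term drops out of the $P_i$, and for $i=t,b,\tau$ we have
\begin{equation}
A_i=A_0-m\Gamma_i-\sum_ja_{ij}K_j,\qquad
P_i=P_0+m^2G_i-\sum_ja_{ij}I_j ,
\end{equation}
where $\Gamma_i=\sum_ac_{ia}wz_a$, $G_i=\sum_ac_{ia}wz_a(1+z_a)$, and
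\begin{equation}
(a_{ij})=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad
(c_{ia})=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.
\end{equation}
All $\Gamma_i$ and $G_i$ are nonnegative and increase with $s$.

The integrand of $I_\tau$ has no definite sign, because a heavy gluino or a
large $A_0$ can drive $P_\tau$ negative. Nevertheless, for all $w\le0.205$,
\begin{equation}
I_\tau\ \ge\ -1.4\,\bar y^2m^2 .
\label{eq:tau}
\end{equation}
The rest of this section proves Eq.~(\ref{eq:tau}). The proof does not use the
RG equations of the Yukawa couplings, so $y_t^2$ and $y_b^2$ may be any
nonnegative continuous functions of $s$.

\emph{Step 1: mean and variance.} With $a_i=a_{ii}$, introduce
\begin{equation}
\av{\varphi}_i(s)=\int_0^sa_iy_i^2(u)\,
\exp\Big(-a_i\!\int_u^sy_i^2\Big)\varphi(u)\,du,\qquad
V_i(\varphi)=\av{\varphi^2}_i-\av{\varphi}_i^2 .
\end{equation}
The total weight is $1-\rho_i$, where $\rho_i=\exp(-a_i\int_0^sy_i^2)$. By
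Cauchy--Schwarz, $V_i(\varphi)\ge\rho_i\av{\varphi^2}_i\ge0$, so $\sqrt{V_i}$
obeys the triangle inequality. By assumption (iii),
$\rho_\tau\ge e^{-0.8}>r\equiv0.449$.

Put $f_i=A_i+a_iK_i$ and $h_i=P_i+a_iI_i$. Then
\begin{equation}
a_iK_i=\av{f_i}_i,\qquad a_iI_i=\av{h_i}_i+V_i(f_i).
\label{eq:rep}
\end{equation}
Indeed, $d\av\varphi_i/ds=a_iy_i^2(\varphi-\av\varphi_i)$, which gives the
first relation. Both sides of the second vanish at $s=0$ and solve
$dZ/ds=a_iy_i^2[h_i-Z+(f_i-\av{f_i}_i)^2]$. Equation~(\ref{eq:rep}) is a
rearrangement of the implicit solution of Kazakov and Moultaka~\cite{km}, who
evaluated it by iteration. We use it to derive bounds.

\emph{Step 2: the trilinear couplings.} By linearity $f_b=A_0\alpha-m\gamma$.
Eliminating $f_t$ and $f_\tau$ with Eq.~(\ref{eq:rep}) gives
\begin{align}
\alpha&=1-\tfrac16\big\langle1-\tfrac16\av\alpha_b\big\rangle_t
-\tfrac14\big\langle1-\tfrac12\av\alpha_b\big\rangle_\tau ,\\
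\gamma&=\Gamma_b-\tfrac16\big\langle\Gamma_t-\tfrac16\av\gamma_b\big\rangle_t
-\tfrac14\big\langle\Gamma_\tau-\tfrac12\av\gamma_b\big\rangle_\tau .
\label{eq:gam}
\end{align}
Each right side is a contraction in the supremum norm, with constant at most
$\frac1{36}+\frac18$. The first preserves the set $0\le\alpha\le1$.

Let $\bar\gamma=\frac{12}{11}\Gamma_b$. From $z_1\le z_2\le z_3$ we have
$\Gamma_b\le\Gamma_t\le\frac{23}{22}\Gamma_b$ and
$\Gamma_\tau\le\bar\gamma/2$. Suppose $0\le\gamma\le\bar\gamma$ on the right
of Eq.~(\ref{eq:gam}). The top term then lies between $0$ and $\Gamma_b/5$,
and the tau term has modulus at most $(1-r)\bar\gamma/8\le\Gamma_b/11$. So
this set is also preserved, and the solutions satisfy
\begin{equation}
0\le\alpha\le1,\qquad0\le\gamma\le\bar\gamma .
\end{equation}

At a given $s$, write $\av\alpha_b=p$ and $\av\gamma_b=q\bar\gamma$, with
$p,q\in[0,1]$. Set $V=V_b(f_b)$, $F=|f_\tau|$ and $\xi=m\bar\gamma/2$. Since
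$\av{\alpha^2}_b\le p$ and $\av{\gamma^2}_b\le q\bar\gamma^2$,
\begin{equation}
\sqrt V\le|A_0|\sqrt{p(1-p)}+2\xi\sqrt{q(1-q)} .
\label{eq:V}
\end{equation}
Also $f_\tau=A_0(1-p/2)+m(q\bar\gamma/2-\Gamma_\tau)$. With
$\bar q=\max(q,1-q)$ this gives $|A_0|(1-p/2)\le F+\bar q\xi$.

Now $(1-u/2)^2-2u(1-u)=(1-3u/2)^2\ge0$. Applying this at $u=p$ and $u=\bar q$
in Eq.~(\ref{eq:V}) gives
$\sqrt{V/2}\le\frac12(F+\bar q\xi)+\xi(1-\bar q/2)$. Therefore
\begin{equation}
\sqrt{V/2}\le\tfrac12F+\xi,\qquad|A_0|\le2(F+\xi).
\label{eq:key}
\end{equation}
Thus the variance, which pushes $I_\tau$ down, is controlled by $f_\tau$,
which pushes it up.

\emph{Step 3: the top contribution.} Let $n_t,n_\tau\ge0$ be the maxima of
$-I_t$ and $-I_\tau$ over the whole range of $s$. Since
$h_b=P_0+m^2G_b-I_t-I_\tau$, Eq.~(\ref{eq:rep}) implies
\begin{equation}
6I_b\le P_0+m^2G_b+n_t+n_\tau+V .
\label{eq:Ib}
\end{equation}
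By Eq.~(\ref{eq:V}),
$V\le\frac14(|A_0|+m\bar\gamma)^2\le\frac13A_0^2+m^2\bar\gamma^2$. By
Cauchy--Schwarz, $\Gamma_b^2\le(\sum_ac_{ba}w)\,G_b\le1.81\,G_b$, so
$\bar\gamma^2\le5G_b$. As $P_0\ge0$ and $G_t\ge G_b$, it follows that
\begin{equation}
h_t=P_0+m^2G_t-I_b\ge-\tfrac16\left(n_t+n_\tau+\tfrac13A_0^2\right).
\end{equation}
Then $6I_t\ge\av{h_t}_t$ gives $36n_t\le n_t+n_\tau+\frac13A_0^2$, that is,
\begin{equation}
n_t\le\tfrac1{35}\left(n_\tau+\tfrac13A_0^2\right).
\label{eq:nt}
\end{equation}

\emph{Step 4: the tau contribution.} Step 1 gives
$4I_\tau\ge\av{h_\tau+rF^2}_\tau$, where $h_\tau=P_0+m^2G_\tau-3I_b$.
Inserting Eqs.~(\ref{eq:Ib}), (\ref{eq:nt}) and (\ref{eq:key}), we get
\begin{equation}
h_\tau+rF^2\ge\tfrac12P_0-m^2\left(\tfrac12G_b-G_\tau\right)
-\tfrac{18}{35}n_\tau
+\Big[rF^2-\left(\tfrac12F+\xi\right)^2-\tfrac2{105}(F+\xi)^2\Big].
\end{equation}
The bracket is quadratic in $F$, with leading coefficient
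$r-\frac14-\frac2{105}>0.1799$. Its minimum is at least
$-2.52\,\xi^2\ge-\frac34m^2\Gamma_b^2$. The dependence on $A_0$ has now
disappeared.

For $w\le0.205$ we have
$\frac32z_2(1+z_2)+\frac{47}{30}z_1(1+z_1)\ge3.2$. Using also $3wz_3=z_3-1$
and $z_{1,2}\le1$,
\begin{equation}
\tfrac12G_b-G_\tau+\tfrac34\Gamma_b^2\le\hat c(w)\equiv
\tfrac89(z_3^2-1)-3.2\,w
+\tfrac34\left[\tfrac{16}9(z_3-1)+\tfrac{52}{15}w\right]^2 .
\end{equation}
The function $\hat c$ is nonnegative, because $z_3^2-1\ge6w$. Its integral
follows from $\int z_3\,dw=\frac13\ln z_3$ and $\int z_3^2\,dw=wz_3$:
\begin{equation}
\int_0^{0.205}\hat c\,dw=0.29108-0.06724+\tfrac34(0.56010)<0.644 .
\end{equation}
The weight in $\av{\cdot}_\tau$ has density at most $4\bar y^2$, and
$ds=dw/g^2$. Hence
\begin{equation}
n_\tau\le\bar y^2\left(\frac{0.644}{0.517}\,m^2
+0.4\cdot\tfrac{18}{35}\,n_\tau\right)
\le1.246\,\bar y^2m^2+0.103\,n_\tau .
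\end{equation}
Thus $n_\tau\le1.39\,\bar y^2m^2$, which proves Eq.~(\ref{eq:tau}).

\subsubsection{Global bound on mSUGRA}

The minimization conditions read
\begin{equation}
m_{H_u}^2+\mu^2=m_A^2\cos^2\beta+\tfrac12m_Z^2\cos2\beta,\qquad
m_{H_d}^2+\mu^2=m_A^2\sin^2\beta-\tfrac12m_Z^2\cos2\beta .
\label{eq:ewsb}
\end{equation}
They imply $m_{H_d}^2\ge-\mu^2$ and $m_{H_u}^2+m_{H_d}^2\ge-2\mu^2$. In
mSUGRA, Eq.~(\ref{eq:soft}) gives
\begin{align}
3m_D^2&=m_0^2+(3G_D-2G_H)m^2+2m_{H_d}^2+2I_\tau,\\
3m_Q^2&=m_0^2+(3G_Q-2G_H)m^2+m_{H_u}^2+m_{H_d}^2+I_\tau .
\end{align}
Here $G_Q>G_D=5.125$ and $G_H=0.504$, while $I_\tau\ge-0.7m^2$ by
Eq.~(\ref{eq:tau}). So both $m_D^2$ and $m_Q^2$ are at least
$\frac13m_0^2+4.32\,m^2-\frac23\mu^2$.

For $\tan\beta>1$, the diagonal entries of the sbottom mass matrix exceed
$m_Q^2$ and $m_D^2$, and the off-diagonal entry has modulus $x$. Since
$m_{\tg}^2=6.7465\,m^2$, Eq.~(\ref{eq:A}) follows. As a check, it gives
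$m_{\tb_1}\ge757$ and $188$~GeV for Fits 1 and 2 of Ref.~\cite{bbm}, whose
sbottom masses are $829.8$ and $302.3$~GeV.

Equations~(\ref{eq:A}), (\ref{eq:chi}) and (\ref{eq:mu}) bound $\delta_2$ from
below in terms of $\delta_1$ and $\delta_3$. We now show that no mSUGRA model
obeying our assumptions and Eq.~(\ref{eq:x}) comes within five standard
deviations of all three values in Eq.~(\ref{eq:data}). All masses in this
argument are in GeV.

Suppose $\delta_1\le48.6$ and $\delta_3\ge463$. Then
$\chi\le\min(m_{\tg}-463,\ 0.211m_{\tg})$. Equation~(\ref{eq:mu}) gives
$|\mu|\le\chi+d$, with $d=171$ in general and $d=135$ for $m_{\tg}\ge540$. We
will have $\delta_2>205$ if
\begin{equation}
E=0.64\,m_{\tg}^2-\tfrac23(\chi+d)^2-175(\chi+d)-2\times10^4-(\chi+205)^2
\end{equation}
is positive. Since $E$ decreases with $\chi$, it suffices to take the largest
allowed $\chi$.

Along $\chi=m_{\tg}-463$, $E$ is concave, so only the endpoints need checking.
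For $d=171$ it equals $2.6\times10^4$ at $m_{\tg}=463$ and $2.7\times10^3$ at
$540$. For $d=135$ it equals $2.0\times10^4$ at $540$ and $2.2\times10^3$ at
$587$. Beyond that point $E$ increases along $\chi=0.211m_{\tg}$. Hence
$\delta_2>205$, which is more than five standard deviations too high.

A scan bounds the minimum $\chi^2$ from above, and Ref.~\cite{bbm} found $181$.
The argument just given bounds it from below at leading order: $\chi^2>25$,
with no upper limit on $m_0$ or $m_{1/2}$.

\subsubsection{The $D$-term at the LHC}

Rejecting mSUGRA does not establish a $D$-term, since $m_{10}\ne m_{16}$ is
also a departure from it. To remove $m_{10}$ and $m_{16}$, we form the
combination of Eq.~(\ref{eq:soft}) in which they cancel together with $I_t$
and $I_b$:
\begin{equation}
(20-5\sigma)M_D^2=3(m_U^2-m_D^2)+2(m_{H_d}^2-m_{H_u}^2)
-3(G_U-G_D)m^2+2I_\tau .
\label{eq:id}
\end{equation}
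Linear relations of this type are standard~\cite{mr,cdsw}. For $w\le0.205$ we
have $3(G_U-G_D)=\frac65wz_1(1+z_1)\le0.15$. By Eq.~(\ref{eq:ewsb}),
$m_{H_d}^2-m_{H_u}^2=(m_A^2+m_Z^2)|\cos2\beta|$.

It remains to bound $m_U^2-m_D^2$ by physical masses. The electroweak
$D$-terms of both stops are negative, and $m_{\tst_1}^2$ cannot exceed either
diagonal entry of its mass matrix. So
\begin{equation}
\min(m_Q^2,m_U^2)\ge m_{\tst_1}^2-m_t^2=m_{\tb_1}^2+T .
\end{equation}
The diagonal sbottom entries $M_{LL}^2\ge m_Q^2$ and $M_{RR}^2\ge m_D^2$
satisfy $(M_{LL}^2-m_{\tb_1}^2)(M_{RR}^2-m_{\tb_1}^2)=x^2$. If $T>0$, the
first factor is at least $T$, so $m_D^2\le m_{\tb_1}^2+x^2/T$. Therefore
$m_U^2-m_D^2\ge T-x^2/T$. With Eq.~(\ref{eq:tau}), we obtain for $T>0$
\begin{equation}
(20-5\sigma)M_D^2\ \ge\ 3\left(T-\frac{x^2}T\right)
+2(m_A^2+m_Z^2)|\cos2\beta|-(0.15+2.8\,\bar y^2)\,m_{1/2}^2 .
\label{eq:main}
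\end{equation}
This holds for every $w\le0.205$, and so also at the higher scales $\Lambda$
suited to multi-TeV spectra. At $w=0.205$ we have $20-5\sigma=18.95$. Dropping
the Higgs term and setting $\bar y^2=1/2$ gives Eq.~(\ref{eq:B}).

Since $T-x^2/T\ge T-x$ for $T\ge x$, every model with $M_D^2\le0$ obeys the
mass ordering
\begin{equation}
m_{\tst_1}^2\le m_{\tb_1}^2+m_t^2+x+0.077\,m_{\tg}^2 .
\end{equation}
By Eq.~(\ref{eq:main}), the last term can be omitted once
$m_A^2|\cos2\beta|\ge0.115\,m_{\tg}^2$.

The stop need not be observed. In the case study the gluino decays to $b\tb_1$
essentially always~\cite{bbm}. Suppose the LHC establishes that
$\tg\to t\tst_1$ is closed, so that $m_{\tst_1}\ge m_{\tg}-m_t$. In GeV units,
the central values then give
\begin{equation}
T\ge96685+469\chi,\qquad x\le41000+175\chi,\qquad m_{\tg}=563.7+\chi .
\end{equation}
The resulting lower bound on $\Phi$ is concave in $\chi$. It equals
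$1.648\times10^5$ at $\chi=0$ and $3.0\times10^5$ at $\chi=151$. Hence
$M_D>93$~GeV, whatever the neutralino mass.

If all three $\delta_i$ are moved by two standard deviations in the
unfavorable direction, the same steps give $|\mu|\le\chi+134$ and
$\Phi>2.5\times10^4$, so that $M_D^2$ is still positive. If instead
$m_{\tst_1}-m_{\tz_1}=445.4$~GeV is measured, the bound at the central values
rises to $130$~GeV. These results are collected in TABLE~\ref{tab}.

\subsubsection{What is left for the LC}

Within this family of $SO(10)$ models, the LHC can thus establish both the
presence and the sign of the $D$-term. An LC measurement of $m_{\tz_1}$ and
$\mu$ from chargino pairs sharpens the bound, as TABLE~\ref{tab} shows, but is
not needed for it. Our bound is one-sided, and lies a factor of two to four
below the true $M_D$. Finding the value requires further masses, such as those
of the staus, which turn Eq.~(\ref{eq:id}) into one of the known sum
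rules~\cite{dterm,cdsw}.

The results have three limitations. First, they omit two-loop running and
finite threshold corrections, which can matter when $m_{16}\gg m_{1/2}$.
Second, they assume that the right-handed neutrino decouples at $M_G$. Third,
an independent splitting of the two Higgs soft masses would enter
Eq.~(\ref{eq:id}) in the same way as $M_D^2$, so the bound does not
distinguish the two. For that purpose, the LC measurement of the sbottom
mixing angle proposed in Ref.~\cite{bks} remains complementary.

\begin{table}[h]
\caption{Lower bounds on $M_D$ from Eq.~(\ref{eq:B}) for the case study of
Ref.~\cite{bbm}, where $M_D=329.8$~GeV. Every column uses the central values
of $\delta_{1,2,3}$. The LHC columns take the least favorable $m_{\tz_1}$. The
LHC+LC columns use $m_{\tz_1}=85.3$~GeV and $|\mu|=143.2$~GeV.}
\label{tab}
\begin{tabular}{lcccc}
\hline
 & LHC & LHC & LHC+LC & LHC+LC\\
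Stop information & ~$\tg\to t\tst_1$ closed~ & ~measured~
 & ~$\tg\to t\tst_1$ closed~ & ~measured~\\
\hline\hline
$T$ ($10^4$ GeV$^2$)    & 9.67 & 14.40 & 13.67 & 19.37\\
$x$ ($10^4$ GeV$^2$)    & 4.10 & 4.10  & 4.51  & 4.51\\
$\Phi$ ($10^4$ GeV$^2$) & 16.48 & 32.38 & 26.86 & 45.26\\
\hline
$M_D$ (GeV) & $>93$ & $>130$ & $>118$ & $>154$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{bbm} H.~Baer, C.~Bal\'azs and J.~K.~Mizukoshi, hep-ph/0111029.
\bibitem{bf} H.~Baer and J.~Ferrandis, Phys.\ Rev.\ Lett.\ {\bf 87}, 211803
(2001).
\bibitem{fits} P.~Bechtle, K.~Desch, M.~Uhlenbrock and P.~Wienemann,
arXiv:0907.2589; B.~C.~Allanach and M.~J.~Dolan, arXiv:1107.2856.
\bibitem{ramage} M.~R.~Ramage, hep-ph/0412153.
\bibitem{bks} H.~Baer, S.~Kraml and S.~Sekmen, arXiv:0908.0134.
\bibitem{grs} I.~Gogoladze, S.~Raza and Q.~Shafi, arXiv:1111.6299. For very
light sbottoms at small $\tan\beta$, see also A.~Dedes and H.~K.~Dreiner,
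hep-ph/0009001.
\bibitem{mr} S.~P.~Martin and P.~Ramond, hep-ph/9306314.
\bibitem{dterm} Y.~Kawamura, H.~Murayama and M.~Yamaguchi, Phys.\ Lett.\ B
{\bf 324}, 52 (1994); C.~Kolda and S.~P.~Martin, Phys.\ Rev.\ D {\bf 53}, 3871
(1996); B.~Ananthanarayan and P.~N.~Pandita, hep-ph/0312361; D.~J.~Miller,
A.~P.~Morais and P.~N.~Pandita, arXiv:1208.5906.
\bibitem{cdsw} M.~Carena, P.~Draper, N.~R.~Shah and C.~E.~M.~Wagner,
arXiv:1006.4363.
\bibitem{primer} S.~P.~Martin, hep-ph/9709356.
\bibitem{km} D.~Kazakov and G.~Moultaka, hep-ph/9912271.
\end{thebibliography}

\end{document}
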